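\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\LTL}{\mathsf{LTL}}
\newcommand{\pLTL}{\mathsf{pLTL}}
\newcommand{\X}{\op{X}}
\newcommand{\wX}{\op{wX}}
\newcommand{\F}{\op{F}}
\newcommand{\G}{\op{G}}
\newcommand{\U}{\mathbin{\op{U}}}
\newcommand{\R}{\mathbin{\op{R}}}
\newcommand{\Once}{\op{O}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\last}{\mathrm{last}}

\begin{document}

\title{Succinctness of Cosafety Fragments of LTL\\ via Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Geatti, Mansutti and Montanari proved that pure future and eventually pure past cosafety fragments of Linear Temporal Logic ($\LTL$) without binary temporal operators are incomparable in succinctness. Their proof analyses the deduction trees of a combinatorial proof system. We obtain the same $2^n$ lower bounds, for the same languages, from one structural induction and the pigeonhole principle. The argument treats finite and infinite traces together, and it still applies when the target logic has \emph{until} and \emph{release}, or \emph{since} and \emph{triggers}. In particular, it gives an exponential lower bound for the pastification of $\LTL[\op{X,U}]$.

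\keywords{Temporal logics \and LTL \and Succinctness \and Pastification.}
\end{abstract}

\section{Introduction}

Linear Temporal Logic with Past ($\LTL$~\cite{LPZ85,Pnu77}) describes the executions of reactive systems. Among its properties, the \emph{cosafety} ones are those whose satisfaction is always witnessed by a finite prefix of the execution~\cite{KV01}.

Let $\LTL[S]$ be the set of formulae in negation normal form with temporal operators from $S$, and let $\F(\LTL[S])$ consist of the formulae $\F\alpha$ with $\alpha\in\LTL[S]$. Over infinite traces, the cosafety properties of $\LTL$ can be written both in the \emph{pure future} logic $\LTL[\op{X,U}]$ and in the \emph{eventually pure past} logic $\F(\pLTL)$, where $\pLTL$ has only past operators~\cite{CMP92}. Translating from the first style to the second is called \emph{pastification}. The known procedure for $\LTL[\op{X,U}]$ is triply exponential~\cite{DDFR20}, while one exponential suffices for $\LTL[\op{X,F}]$~\cite{AGGMM23}.

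Geatti, Mansutti and Montanari~\cite{GMM24} showed that, without binary temporal operators, an exponential cost is unavoidable in both directions. We give a short proof of their two main theorems, in the following stronger form.

\begin{theorem}\label{thm:one}
Over finite traces and over infinite traces, $\F(\LTL[\op{O}])$ can be exponentially more succinct than $\LTL[\op{X,wX,F,G,U,R}]$.
\end{theorem}

\begin{theorem}\label{thm:two}
Over finite traces and over infinite traces, $\LTL[\op{F}]$ can be exponentially more succinct than $\F(\pLTL)=\F(\LTL[\op{Y,wY,O,H,S,T}])$.
\end{theorem}

Theorems~1 and~2 of~\cite{GMM24} are the special cases in which $\op{U,R}$ and $\op{S,T}$ are not allowed. As in that paper, the witnesses have size $O(n)$ and the lower bound is $2^n$. Theorem~\ref{thm:two} has the following consequence.

\begin{corollary}\label{cor:past}
Every pastification of $\LTL[\op{F}]$, $\LTL[\op{X,F}]$ or $\LTL[\op{X,U}]$ into $\F(\pLTL)$ has worst-case output size $2^{\Omega(m)}$ on inputs of size at most $m$.
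\end{corollary}

For $\LTL[\op{X,U}]$, the authors of~\cite{GMM24} report that no super-polynomial lower bound was known.

The proof in~\cite{GMM24} turns formulae into deduction trees, builds two sets of exponentially padded traces, and bounds the size of the trees separating them by a long case analysis. Theorem~\ref{thm:two} is then derived by reversing time, with a further argument for infinite traces.

Our proof counts bits. To evaluate a pure future formula on a trace, it is enough to know the first letter and which subformulae hold on the rest of the trace. For the witness language, the rest of the trace can list an arbitrary set $A\subseteq\{0,1\}^n$, and the first letter can ask whether a given vector belongs to $A$. The truth values of the subformulae must therefore determine $A$, which takes $2^n$ bits. Theorem~\ref{thm:two} is proved in the same way, with the question placed after the list. Both ingredients are classical in automata theory (Section~\ref{sec:related}). Our contribution is to observe that they suffice here, and to combine them in a direct proof that uses no external result.

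\paragraph{Synopsis.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lang} presents the witness languages, and Section~\ref{sec:types} contains the structural induction. Section~\ref{sec:one} proves Theorem~\ref{thm:one}, and Section~\ref{sec:two} proves Theorem~\ref{thm:two} and Corollary~\ref{cor:past}. Section~\ref{sec:related} discusses related and future work.

\section{Preliminaries}\label{sec:prelim}

Let $AP$ be a finite set of atomic propositions and $\Sigma:=2^{AP}$. A \emph{trace} is a non-empty word $\sigma=\sigma[0]\sigma[1]\cdots$ over $\Sigma$, finite or infinite. Its indices are called \emph{positions}.

\paragraph{Linear Temporal Logic with Past.}
Formulae are built from the literals $p$ and $\neg p$, for $p\in AP$, using $\land$, $\lor$, the future operators $\op{X,wX,F,G,U,R}$ and the past operators $\op{Y,wY,O,H,S,T}$. We have $\sigma,i\models p$ iff $p\in\sigma[i]$, and the Boolean connectives have their usual meaning. With $j$ and $k$ ranging over the positions of $\sigma$:
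\begin{center}
\begin{tabular}{l@{\quad iff\quad}l}
$\sigma,i\models\X\eta$ & $i+1$ is a position and $\sigma,i+1\models\eta$;\\
$\sigma,i\models\wX\eta$ & $i+1$ is not a position, or $\sigma,i+1\models\eta$;\\
$\sigma,i\models\F\eta$ & $\sigma,j\models\eta$ for some $j\ge i$;\\
$\sigma,i\models\G\eta$ & $\sigma,j\models\eta$ for all $j\ge i$;\\
$\sigma,i\models\eta\U\zeta$ & for some $j\ge i$: $\sigma,j\models\zeta$, and $\sigma,k\models\eta$ for all $i\le k<j$;\\
$\sigma,i\models\eta\R\zeta$ & for all $j\ge i$: $\sigma,j\models\zeta$, or $\sigma,k\models\eta$ for some $i\le k<j$.
\end{tabular}
\end{center}
The clauses for $\op{Y,wY,O,H,S,T}$ are obtained from these six, in order, by replacing $i+1$ with $i-1$ and reversing all inequalities. We write $\sigma\models\varphi$ for $\sigma,0\models\varphi$. Two formulae are \emph{equivalent} over finite (resp.\ infinite) traces if the same finite (resp.\ infinite) traces satisfy them.

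The size of $\varphi$, written $\size(\varphi)$, is the number of nodes of its syntax tree, where a literal is a single node. The set of subformulae rooted at these nodes is $\sub(\varphi)$, so $|\sub(\varphi)|\le\size(\varphi)$.

\paragraph{Fragments of $\LTL$.}
A formula is \emph{pure future} if it has no past operator, and \emph{pure past} if it has no future operator. The pure past formulae form $\pLTL$. By the clauses above, the truth of a pure future formula at position $i$ depends only on the suffix starting at $i$. The truth of a pure past formula at $i$ depends only on the prefix ending at $i$.

\paragraph{Succinctness and pastification.}
A logic $\mathbb{L}$ \emph{can be exponentially more succinct} than a logic $\mathbb{L}'$ if there are formulae $\varphi_n\in\mathbb{L}$, for $n\ge1$, of size polynomial in $n$, whose equivalents in $\mathbb{L}'$ all have size $2^{\Omega(n)}$. A \emph{pastification} of $\mathbb{L}$ into $\F(\pLTL)$ maps each formula of $\mathbb{L}$ to an equivalent formula of $\F(\pLTL)$.

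\medskip
From now on, fix either the finite or the infinite trace semantics. The only difference between the two cases is a tail $z$ that we append to our traces. It is the empty word in the finite case, and $\emptyset^\omega$ in the infinite case.

\section{Two cosafety languages that test membership}\label{sec:lang}

Let $n\ge1$ and $AP:=\{\widetilde p,\widetilde q,p_1,\dots,p_n,q_1,\dots,q_n\}$. We use the witnesses of~\cite{GMM24}:
\begin{align*}
\Phi_n&:=\F\Big(\widetilde q\land\bigwedge_{i=1}^n\big((q_i\land\Once(\widetilde p\land p_i))\lor(\neg q_i\land\Once(\widetilde p\land\neg p_i))\big)\Big),\\
\Psi_n&:=\F\Big(\widetilde q\land\bigwedge_{i=1}^n\big((q_i\land\F(\widetilde p\land p_i))\lor(\neg q_i\land\F(\widetilde p\land\neg p_i))\big)\Big).
\end{align*}
Here $\Phi_n\in\F(\LTL[\op{O}])$ and $\Psi_n\in\LTL[\op{F}]$, and both have size $14n+2$.

For $x\in\{0,1\}^n$, define the letters
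\[
a_x:=\{\widetilde p\}\cup\{p_i: x_i=1\},\qquad
b_x:=\{\widetilde q\}\cup\{q_i: x_i=1\}.
\]
For $A\subseteq\{0,1\}^n$, let $w_A$ be the finite trace consisting of the letter $\emptyset$ followed by the letters $b_y$ with $y\in A$, in lexicographic order. The initial $\emptyset$ serves only to make $w_A$ non-empty.

\begin{lemma}\label{lem:member}
For all $x\in\{0,1\}^n$ and $A\subseteq\{0,1\}^n$,
\[
a_x\,w_A\,z\models\Phi_n\iff x\in A\iff w_A\,a_x\,z\models\Psi_n .
\]
\end{lemma}

\begin{proof}
In both traces, $\widetilde q$ holds exactly at the letters $b_y$ with $y\in A$, and $\widetilde p$ holds only at $a_x$. The letter $a_x$ precedes every $b_y$ in the first trace and follows every $b_y$ in the second. So, at the position of $b_y$, the conjunct with index $i$ holds iff $y_i=x_i$. All $n$ conjuncts hold there iff $y=x$. \qed
\end{proof}

\section{Extending a trace by one letter}\label{sec:types}

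For a formula $\varphi$ and a trace $\sigma$, let $\first_\varphi(\sigma)$ be the set of formulae in $\sub(\varphi)$ that hold at the first position of $\sigma$. When $\sigma$ is finite, let $\last_\varphi(\sigma)$ be the set of those that hold at its last position. Each of these two maps takes at most $2^{\size(\varphi)}$ values.

\begin{lemma}\label{lem:step}
Let $\sigma,\tau$ be traces and $a\in\Sigma$.
\begin{enumerate}
\item If $\varphi$ is pure future and $\first_\varphi(\sigma)=\first_\varphi(\tau)$, then $\first_\varphi(a\sigma)=\first_\varphi(a\tau)$.
\item If $\varphi$ is pure past, $\sigma$ and $\tau$ are finite, and $\last_\varphi(\sigma)=\last_\varphi(\tau)$, then $\last_\varphi(\sigma a)=\last_\varphi(\tau a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, we show by induction on $\theta\in\sub(\varphi)$ that $a\sigma\models\theta$ iff $a\tau\models\theta$. The truth of a literal depends only on $a$, and the cases of $\land$ and $\lor$ follow from the induction hypothesis. For the temporal operators, the semantics gives
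\begin{center}
\begin{tabular}{l@{\quad iff\quad}l}
$a\sigma\models\X\eta$ & $\sigma\models\eta$ \quad (and likewise for $\wX\eta$);\\
$a\sigma\models\F\eta$ & $a\sigma\models\eta$ or $\sigma\models\F\eta$;\\
$a\sigma\models\G\eta$ & $a\sigma\models\eta$ and $\sigma\models\G\eta$;\\
$a\sigma\models\eta\U\zeta$ & $a\sigma\models\zeta$ or ($a\sigma\models\eta$ and $\sigma\models\eta\U\zeta$);\\
$a\sigma\models\eta\R\zeta$ & $a\sigma\models\zeta$ and ($a\sigma\models\eta$ or $\sigma\models\eta\R\zeta$).
\end{tabular}
\end{center}
The same equivalences hold for $\tau$. On the right-hand sides, each statement about $a\sigma$ concerns a proper subformula of $\theta$, so the induction hypothesis applies to it. Each statement about $\sigma$ concerns a member of $\sub(\varphi)$, on which $\sigma$ and $\tau$ agree by assumption.

The second item has the same proof, with past operators in place of future ones, $\sigma a$ and $\tau a$ in place of $a\sigma$ and $a\tau$, and all formulae evaluated at last positions. \qed
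\end{proof}

\section{Theorem~\ref{thm:one}: a $2^n$ lower bound for $\Phi_n$}\label{sec:one}

Since $\Phi_n\in\F(\LTL[\op{O}])$ has linear size, the next lemma proves Theorem~\ref{thm:one}.

\begin{lemma}\label{lem:future}
If a pure future formula $\varphi$ is equivalent to $\Phi_n$, then $\size(\varphi)\ge2^n$.
\end{lemma}

\begin{proof}
Let $A,B\subseteq\{0,1\}^n$ satisfy $\first_\varphi(w_Az)=\first_\varphi(w_Bz)$. By Lemmas~\ref{lem:member} and~\ref{lem:step}, for every $x\in\{0,1\}^n$,
\[
x\in A\iff a_x\,w_A\,z\models\varphi\iff a_x\,w_B\,z\models\varphi\iff x\in B .
\]
Thus $A\mapsto\first_\varphi(w_Az)$ is injective, and $2^{2^n}\le2^{\size(\varphi)}$. \qed
\end{proof}

\section{Theorem~\ref{thm:two}: a $2^n$ lower bound for $\Psi_n$}\label{sec:two}

Since $\Psi_n\in\LTL[\op{F}]$ has linear size, the next lemma proves Theorem~\ref{thm:two}.

\begin{lemma}\label{lem:past}
If $\alpha$ is pure past and $\F\alpha$ is equivalent to $\Psi_n$, then $\size(\F\alpha)\ge2^n$.
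\end{lemma}

\begin{proof}
Put $\beta:=\Once\alpha$, a pure past formula of the same size as $\F\alpha$. A trace satisfies $\F\alpha$ iff $\alpha$ holds somewhere in one of its finite prefixes, and this prefix can always be lengthened. Hence, for all $A$ and $x$,
\begin{equation}\label{eq:prefix}
w_A\,a_x\,z\models\F\alpha\iff\beta\in\last_\beta(w_Au)\text{ for some finite prefix $u$ of $a_xz$.}
\end{equation}
Let $A,B\subseteq\{0,1\}^n$ satisfy $\last_\beta(w_A)=\last_\beta(w_B)$. Applying Lemma~\ref{lem:step} once per letter gives $\last_\beta(w_Au)=\last_\beta(w_Bu)$ for every finite word $u$. By Lemma~\ref{lem:member} and~\eqref{eq:prefix}, for every $x\in\{0,1\}^n$,
\[
x\in A\iff w_A\,a_x\,z\models\F\alpha\iff w_B\,a_x\,z\models\F\alpha\iff x\in B .
\]
Thus $A\mapsto\last_\beta(w_A)$ is injective, and $2^{2^n}\le2^{\size(\beta)}=2^{\size(\F\alpha)}$. \qed
\end{proof}

Corollary~\ref{cor:past} follows by taking $\Psi_n$ with $n=\lfloor(m-2)/14\rfloor$ as the input. For $\LTL[\op{X,U}]$, write $\F\eta$ as $(\widetilde p\lor\neg\widetilde p)\U\eta$, which changes only the constants.

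In the other direction, the algorithm of~\cite{AGGMM23} maps an $\LTL[\op{X,F}]$ formula of size $m$ to an $\F(\LTL[\op{Y,wY,O}])$ formula that is equivalent over infinite traces. Its output has size $2^{O(m)}$, by the analysis in the extended version of~\cite{GMM24}. Corollary~\ref{cor:past} therefore recovers the conclusion of~\cite{GMM24} that this algorithm is optimal, with output size $2^{\Theta(m)}$.

\begin{remark}
The proof of Lemma~\ref{lem:step} evaluates on $\sigma$ just one formula for each temporal subformula $\theta$. This is the argument of $\theta$ if its main operator is $\op{X}$, $\op{wX}$, $\op{Y}$ or $\op{wY}$, and $\theta$ itself otherwise. If $\first$ and $\last$ record only these formulae in the hypotheses, the same proofs show that $\varphi$ in Lemma~\ref{lem:future} and $\F\alpha$ in Lemma~\ref{lem:past} have at least $2^n$ \emph{distinct temporal subformulae}. So their size is at least $2^n+1$, and sharing subformulae does not avoid the blow-up.
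\end{remark}

\section{Related and Future Work}\label{sec:related}

\paragraph{Deterministic automata.}
In automata terms, Lemma~\ref{lem:step} is the known fact that a pure past formula, or the reverse of the language of a pure future formula, has a deterministic automaton of singly exponential size. See De Giacomo et al.~\cite{DDFR20} and Zhu et al.~\cite{ZTPV21}, who trace it to Chandra, Kozen and Stockmeyer~\cite{CKS81}.

Listing a set and then querying one of its elements is the standard Myhill--Nerode argument for doubly exponential lower bounds on deterministic automata~\cite{CKS81,KV01}. Alur and La Torre~\cite{AL04} prove such a bound for formulae built from $\F$, $\land$ and $\lor$, with a witness close to $\Psi_n$. The asymptotic form of Theorem~\ref{thm:two} could also be assembled from their bound and the automata of~\cite{DDFR20}. The proof above needs neither automata nor a transfer between finite and infinite traces.

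\paragraph{Markey's method.}
Markey~\cite{Mar03} bounds the size of a future formula from below through nondeterministic B\"uchi automata. By arguments of this kind, Artale et al.~\cite{AGGMM25} show that $\F(\pLTL)$ can be exponentially more succinct than $\LTL[\op{X,U}]$, and that the pure future and pure past logics are incomparable over finite traces.

Section~7 of~\cite{GMM24} shows that Markey's method cannot prove Theorem~\ref{thm:one}, because formulae of $\F(\LTL[\op{O}])$ have singly exponential automata even under a prefix of operators $\X$, $\F$ and $\G$. This does not conflict with our proof. Those automata read from left to right, whereas Lemma~\ref{lem:future} counts the states of a deterministic automaton reading from right to left.

\paragraph{Combinatorial proof systems.}
The proof system of~\cite{GMM24}, which recasts the games of Adler and Immerman~\cite{AI03}, gives one additional fact that we do not recover. In $\LTL[\op{X,wX,F,G}]$, size $2^n$ is needed even to separate two explicit sets of $2^n$ traces each, while our argument uses doubly exponentially many traces. The optimality of pastification for $\LTL[\op{X,F}]$ is also the subject of the recent article~\cite{AGGMMM26}. We know that article only from part of its abstract, and have not compared its proofs with ours.

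\paragraph{Pastification of $\LTL[\op{X,U}]$.}
A gap remains between Corollary~\ref{cor:past} and the triply exponential upper bound of~\cite{DDFR20}, and our counting cannot narrow it. Let $\varphi$ be pure future of size $m$. By Lemma~\ref{lem:step}, whether $u\sigma\models\varphi$ depends only on the finite word $u$ and on $\first_\varphi(\sigma)$, which takes at most $2^m$ values. So at most $2^{2^m}$ prefixes can be pairwise distinguished by their continuations, and the argument of Lemma~\ref{lem:past} yields at most $2^m$. A larger lower bound would need a different method.

\end{document}
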